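# The Ext¹-quiver of the Witt algebra from three binomial identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Boe, Nakano and Wiesner describing extensions between simple modules for the Witt algebra $W(1,1)$. One argument covers every characteristic $p\ge5$ and every $p$-character of height at most one, including the restricted case. Apart from two elementary exceptions, an extension of Verma modules is detected by a $2\times2$ determinant. Three binomial identities control when this determinant can be nonzero.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge5$. Put $A=k[t]/(t^p)$ and $\mathfrak g=W(1,1)=A\partial$. For $i\ge-1$ let $e_i=t^{i+1}\partial$, so that $e_i=0$ for $i\ge p-1$. We have $[e_i,e_j]=(j-i)e_{i+j}$, $e_0^{[p]}=e_0$, and $e_i^{[p]}=0$ for $i\neq0$. Let $\mathfrak n$ be the span of the $e_i$ with $i\ge1$, and let $\mathfrak b=ke_0\oplus\mathfrak n$. The algebra $\mathfrak n$ is generated by $e_1$ and $e_2$.

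Fix $\chi\in\mathfrak g^*$ with $\chi(\mathfrak n)=0$. Unless indicated otherwise, Hom and Ext are taken over the reduced enveloping algebra $u(\mathfrak g,\chi)$. The set
$$\Lambda=\{\lambda\in k:\lambda^p-\lambda=\chi(e_0)^p\}$$
is a coset of $\mathbb F_p$. For $\lambda\in\Lambda$, let $k_\lambda$ be the one-dimensional $\mathfrak b$-module on which $e_0$ acts by $\lambda$. The Verma module is
$$Z(\lambda)=u(\mathfrak g,\chi)\otimes_{u(\mathfrak b,\chi)}k_\lambda .$$

Chang [C] classified the simple modules (see also [R, §1.2]):

- **Height $-1$** ($\chi=0$). They are $L(0)=k$, $L(-1)=Z(-1)/k$ of dimension $p-1$, and $L(\lambda)=Z(\lambda)$ for $\lambda\in\mathbb F_p\setminus\{0,-1\}$.
- **Height $0$** ($\chi\ne0$, $\chi(e_0)=0$). They are $L(\lambda)=Z(\lambda)$ for $\lambda\in\mathbb F_p\setminus\{-1\}$.
- **Height $1$** ($\chi(e_0)\ne0$). They are $L(\lambda)=Z(\lambda)$ for $\lambda\in\Lambda$.

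Beyond this list, we use only the PBW theorem and elementary properties of Ext.

### The results

**Theorem 1.** *Let $\lambda,\mu\in\Lambda$. Put $s=\lambda+\mu+1$, and let $n$ be the integer with $2\le n\le p+1$ that represents $\lambda-\mu\in\mathbb F_p$. Then $\operatorname{Ext}^1(Z(\mu),Z(\lambda))$ has dimension at most one. It is nonzero exactly in the following cases:*

- **(a)** *$n\in\{2,3,4\}$ and $n\ne p-1$;*
- **(b)** *$n\in\{5,6,p,p+1\}$, $n\ne p-1$, and $s^2=3n+1$ in $k$;*
- **(c)** *$\{\mu,\lambda\}=\{0,-1\}$;*
- **(d)** *$p=5$ and $(\mu,\lambda)=(1,0)$ or $(-1,3)$.*

Put $D=\{2,3\}$ if $p=5$ and $D=\{2,3,4\}$ if $p\ge7$. Case (a) says that $\lambda-\mu\in D$. Since $s=2\lambda+1-n$, case (b) consists of the pairs
$$(\mu,\lambda)=(-5,0),\ (-1,4),\quad (0,0),\ (-1,-1),\quad (0,1),\ (-2,-1),$$
which come from $n=5,\ p,\ p+1$ respectively, together with the pairs satisfying
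$$p>7,\qquad \lambda-\mu=6,\qquad 2\lambda^2-10\lambda+3=0. \tag{Q}$$
A pair satisfying (Q) never involves $0$ or $-1$, because the quadratic takes only the values $3$ and $15$ at $\lambda=-1,0,5,6$.

**Theorem 2.** *For simple modules $L(\mu)$ and $L(\lambda)$, the space $\operatorname{Ext}^1(L(\mu),L(\lambda))$ is zero except as follows.*

1. *At height $-1$, it has dimension $2$ if $\{\mu,\lambda\}=\{0,-1\}$. It has dimension $1$ in each of these cases:*
   - *$\lambda-\mu\in D$, with $\mu\notin\{0,-1\}$ and $\lambda\ne0$;*
   - *$(\mu,\lambda)$ is $(0,1)$, $(-2,0)$, or $(-1,d)$ with $d\in D$;*
   - *(Q) holds.*
2. *At height $0$, it has dimension $1$ in each of these cases:*
   - *$\lambda-\mu\in D$, or (Q) holds;*
   - *$(\mu,\lambda)$ is $(0,0)$, $(0,1)$ or $(-5,0)$;*
   - *$p=5$ and $(\mu,\lambda)=(1,0)$.*
3. *At height $1$, it has dimension $1$ if $\lambda-\mu\in D$ or (Q) holds.*

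### Earlier proofs

For $\chi=0$, Theorem 1 is the theorem of Boe, Nakano and Wiesner in [BNW, §2.2]. Theorem 2(1) is their main result [BNW, §3.1, Theorems A and B]. They allow $p=7$ in (Q), which changes nothing because the quadratic has no root in $\mathbb F_7$. Parts (2) and (3) cover [BNW, §§4.1–4.2], with one additional extension explained in the final remark. Their partial results at heights $2,\dots,p-2$, and the result they quote at height $p-1$, are not considered here.

I know of two earlier proofs.

The proof in [BNW] analyses the cocycle relations of degrees 5 and 7 through four cubic polynomials in two variables. It uses seven further boundary equations for $\lambda-\mu=0,\pm1$, and revisits the calculation for $p=5$, for $p=7$ and for height one. The passage to simple modules uses a spectral sequence, a weight space of $H^2(\mathfrak n,k)$, and the Lin–Nakano theorem on self-extensions.

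Rian's independent proof [R] is elementary. For Theorem 1 it treats separately $\lambda=\mu$, then $\{\mu,\lambda\}=\{0,-1\}$, then $s\ne0$ in six cases, and then $s=0$ in four cases. The primes $11$ and $19$ need individual attention.

More recently, Ma [M1] described restricted extensions for all Cartan types by finite complexes, with closed formulas for the exceptional modules. In rank one these formulas refer back to the $W(1,1)$ calculation. In [M2] Ma determines the self-extensions at the even heights $2,\dots,p-3$.

### What is new

The contribution is the proof, which rests on three simplifications.

1. **One linear system serves for all parameters.** Indexing cocycles by an integer $n\le p+1$ makes the boundary cases instances of the same system.
2. **The obstructions are multiples of one determinant.** They can therefore be computed on a single binomial sequence. The resulting identities remain valid when a cocycle cannot be normalized to that sequence, so $s=0$ and $\lambda=\mu$ need no separate elimination.
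3. **The obstructions reduce to $s^2=3n+1$ and $(s^2-1)(s^2-4)=0$.** Vanishing for all large $n$ other than $p$ and $p+1$ then takes one line.

Several ingredients are known. The reduction to cocycles on $\mathfrak n$ and the use of relations of degrees 5 and 7 occur in both [BNW] and [R]. Rian also uses the solution with $a_1=0$, and factors its relations of degrees 5 and 6. The characteristic-zero prototype of the answer, including the quadratic in (Q), is due to Feigin and Fuchs [FF]. The cocycles $f''$ and $f'''$ used below are classical.

## 2. From extensions to sequences

### Densities

For $\nu\in k$, let $A_\nu$ be the space $A$ with the $\mathfrak g$-action $f\partial\cdot g=fg'+\nu f'g$. Thus
$$e_i\,t^r=(r+(i+1)\nu)\,t^{r+i}\qquad\text{for all } i,r\ge0. \tag{1}$$
For $i\geq p-1$ both sides are zero.

**From now on $\nu=\lambda+1$.** Then $Z(\lambda)\cong A_\nu$ as $\mathfrak b$-modules. Indeed, $t^{p-1}$ spans a copy of $k_\lambda$ in $A_\nu$, and its successive derivatives form a basis. So the $\mathfrak b$-submodule of $U(\mathfrak g)\otimes_{U(\mathfrak b)}k_\lambda$ spanned by the $e_{-1}^j\otimes1$ with $j<p$ maps isomorphically onto both $Z(\lambda)$ and $A_\nu$. If $\chi=0$, both quotient maps kill the $e_{-1}^j\otimes1$ with $j\ge p$, so the isomorphism is one of $\mathfrak g$-modules.

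### Cocycles

By PBW, $u(\mathfrak g,\chi)$ is free over $u(\mathfrak b,\chi)$. Hence, for every module $M$,
$$\operatorname{Ext}^1(Z(\mu),M)\cong\operatorname{Ext}^1_{u(\mathfrak b,\chi)}(k_\mu,M). \tag{2}$$

The element $e_0$ satisfies the separable polynomial $X^p-X-\chi(e_0)^p$, so it acts semisimply. An extension of $k_\mu$ by $M$ therefore has the form $M\oplus kw$ with $e_0w=\mu w$. It is described by the linear map $c:\mathfrak n\to M$ given by $c(y)=yw$. The defining relations of $u(\mathfrak b,\chi)$ say precisely that $c(e_i)$ has weight $\mu+i$ and that
$$c([y,z])=y\,c(z)-z\,c(y),\qquad e_i^{p-1}c(e_i)=0. \tag{3}$$
Call such a map a *cocycle*. Replacing $w$ by $w+v$, with $v\in M$ of weight $\mu$, adds the *coboundary* $y\mapsto yv$. So (2) is the space of cocycles modulo coboundaries.

### Depth

Take $M=A_\nu$. The conditions (3) respect the grading $\deg e_i=\deg t^i=i$. Every cocycle is therefore a sum of homogeneous cocycles
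$$c(e_i)=a_i\,t^{p-1-m+i},$$
where $a_i=0$ if the exponent lies outside $[0,p-1]$. Call the integer $m$ the *depth*. The weight condition says that $m=\lambda-\mu$ in $k$. The weight-$\mu$ space of $A_\nu$ is spanned by one monomial, so coboundaries are homogeneous too, and (2) splits according to depth.

A nonzero cocycle is nonzero on $e_1$ or $e_2$, which forces $1\le m\le p+1$. Thus either $m$ is the integer $n$ of Theorem 1, or $m=1$ and $\lambda-\mu=1$.

In depth $1$, the coefficient $a_1$ is arbitrary and the others vanish. The coboundary is given by $e_1t^{p-2}=2\lambda t^{p-1}$. Hence
$$\text{depth 1 contributes $k$ if $(\mu,\lambda)=(-1,0)$, and $0$ otherwise.} \tag{4}$$

Let $H$ be the contribution of depth $n$. Put
$$b_i=\mu+i\nu=s+(i-1)\nu .$$
By (1), $e_i\,c(e_j)=(b_i+j)a_j\,t^{p-1-n+i+j}$. So the first condition in (3) becomes
$$R_{ij}:=(j-i)a_{i+j}-(b_i+j)a_j+(b_j+i)a_i=0\qquad(1\le i<j,\ \ i+j\le n). \tag{5}$$

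The cocycles of depth $n$ are exactly the solutions $a=(a_1,\dots,a_n)$ of (5) that satisfy the side conditions
$$a_i=0\ \text{ for } i\ge p-1,\qquad a_1=0\ \text{ if } n=p+1,\qquad e_1^{p-1}c(e_1)=0\ \text{ if } n=p. \tag{6}$$
All other instances of $e_i^{p-1}c(e_i)=0$ hold for reasons of degree. In particular, (6) is empty when $n\le p-2$.

The sequence $b=(b_1,\dots,b_n)$ always solves (5), since every arithmetic progression satisfies
$$(j-i)b_{i+j}=jb_j-ib_i. \tag{7}$$
For $n\le p-1$, it is the coboundary of $t^{p-1-n}$ and spans the coboundaries of depth $n$. For $n=p,p+1$ there are no nonzero coboundaries of depth $n$.

## 3. The three identities

The equations $R_{1j}=0$ form the recursion
$$(j-1)a_{j+1}=(s+j)a_j-(b_j+1)a_1\qquad(2\le j<n). \tag{8}$$
Since $n\le p+1$, each factor $j-1$ is invertible. So every pair $(a_1,a_2)$ extends uniquely to a solution of (8). Define
$$\delta=b_1a_2-b_2a_1 .$$

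**Lemma.** *Every solution of (8) satisfies*
$$
\begin{aligned}
6R_{23}&=\big((s+1)(s+2)-6\nu\big)\,\delta &&\text{if } n\ge5,\\
2R_{24}&=(s+5)R_{23} &&\text{if } n\ge6,\\
120\big(R_{34}-(s+2)R_{23}\big)&=(s^2-1)(s^2-4)\,\delta &&\text{if } n\ge7.
\end{aligned}
$$

*Proof.* Treat $s$ and $\nu$ as independent indeterminates. By (8), both sides of each identity are linear forms in $(a_1,a_2)$ with coefficients in $k[s,\nu]$. It suffices to prove that they agree over $k(s,\nu)$. Over that field, $(b_1,b_2)=(s,s+\nu)$ and $(0,1)$ form a basis. Both sides vanish at $(b_1,b_2)$, because $b$ solves (5). So we may assume $(a_1,a_2)=(0,1)$.

Then $\delta=s$. Put $x=s+2$. The recursion gives
$$a_j=\frac{x(x+1)\cdots(x+j-3)}{(j-2)!}=\binom{x+j-3}{j-2}\qquad(2\le j\le n). \tag{9}$$
Substituting in (5), we obtain
$$
\begin{aligned}
R_{23}&=\tbinom{x+2}3-(x+1+\nu)x+(x+2\nu)&&=\tbinom x3-\nu s,\\
R_{24}&=2\tbinom{x+3}4-(x+2+\nu)\tbinom{x+1}2+(x+3\nu)&&=\tfrac{x+3}2\Big(\tbinom x3-\nu s\Big),\\
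R_{34}&=\tbinom{x+4}5-(x+2+2\nu)\tbinom{x+1}2+(x+1+3\nu)x&&=x\Big(\tbinom x3-\nu s\Big)+\tbinom x5 .
\end{aligned}
$$
In each line, the coefficients of $\nu$ agree because $s=x-2$. The remaining terms agree by the respective identities
$$
\begin{gathered}
\tbinom{x+2}3-\tbinom x3=x^2,\\
(x+1)(x+2)(x-3)+12=(x-1)(x-2)(x+3),\\
\tbinom{x+4}5-\tbinom x5=\tfrac16x^2(x^2+5)=x\tbinom x3+x\tbinom{x+1}2 .
\end{gathered}
$$
Division by $5$ occurs only when $n\ge7$, and then $p\ge7$. Finally, $6\binom x3=s(s+1)(s+2)$ and $120\binom x5=s(s^2-1)(s^2-4)$. ∎

For our actual parameters, $2\nu=s+n+1$. The first identity therefore reads
$$6R_{23}=(s^2-3n-1)\,\delta. \tag{10}$$

## 4. Proof of Theorem 1

Suppose first that $b_1=b_2=0$. Then $(\mu,\lambda)=(0,-1)$, $n=p-1$ and $b=0$. By (7), every arithmetic progression solves (5), and by (8) there are no other solutions. The condition $a_{p-1}=0$ leaves the multiples of $a_i=i+1$. So $H\cong k$. This pair and the pair in (4) make up case (c).

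Assume from now on that $(b_1,b_2)\ne(0,0)$.

**Step 1: $\delta$ embeds $H$ in $k$.** The form $\delta$ vanishes on coboundaries. Conversely, a cocycle $a$ with $\delta=0$ is a multiple of $b$, by (8). If $n\le p-1$, it is a coboundary. If $n=p$ or $p+1$, then $a_{p-1}=0$ while $b_{p-1}=\mu-\nu=-(n+1)\ne0$, so $a=0$.

**Step 2: necessary conditions.** Suppose that a cocycle has $\delta\ne0$. If $n\ge5$, then $s^2=3n+1$ by (10). If $n\ge7$, the Lemma also gives $s^2\in\{1,4\}$, whence $n\equiv0$ or $1\pmod p$. So $H\ne0$ requires
$$n\le4,\qquad\text{or}\qquad n\in\{5,6,p,p+1\}\ \text{ and }\ s^2=3n+1. \tag{11}$$

**Step 3: existence.** Assume (11). If $n\le6$, the only equations in (5) besides (8) are $R_{23}=0$ (for $n\ge5$) and $R_{24}=0$ (for $n=6$). By (10) and the Lemma, every solution of (8) then solves (5). We now take (6) into account.

*Case $n\le p-2$.* Here $n\le6$ and (6) is empty. Any pair $(a_1,a_2)$ with $\delta\ne0$ gives a nonzero class.

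*Case $n=p$ or $p+1$.* By (11), $s=\pm1$ or $s=\pm2$ respectively. Each of the four possibilities has an explicit cocycle:

| $n$ | $s$ | $\nu$ | $c(f\partial)$ |
|---|---|---|---|
| $p$ | $1$ | $1$ | $f''$ |
| $p+1$ | $2$ | $2$ | $f'''$ |
| $p$ | $-1$ | $0$ | $f''(0)$ |
| $p+1$ | $-2$ | $0$ | $f'''(0)$ |

To check this, write $[f\partial,g\partial]=h\partial$ with $h=fg'-gf'$. Then
$$
\begin{aligned}
h''&=(fg'''+f'g'')-(gf'''+g'f''),\\
h'''&=(fg''''+2f'g''')-(gf''''+2g'f''').
\end{aligned}
$$
These are the bracket conditions in (3) for the first two rows. For $f,g\in t^2A$ they give $h''(0)=h'''(0)=0$. This is the bracket condition for the last two rows, since $\mathfrak n$ kills the constants in $A_0$. When $n=p$, we have $c(e_1)=2$, and
$$e_1^{p-1}\cdot1=\prod_{r=0}^{p-2}(r+2\nu)\;t^{p-1}=0\qquad\text{for }\nu=0,1 .$$
So all four maps are nonzero cocycles. There are no nonzero coboundaries in these depths, so $H\ne0$.

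The two cases just treated give (a) and (b).

*Case $n=p-1$.* By (11), $p$ is $5$ or $7$. Here $\mu=\nu$, so $b\neq0$ gives $b_1=s=2\nu\ne0$. After subtracting a coboundary and scaling, we need only consider $(a_1,a_2)=(0,1)$. By (9), the side condition $a_{p-1}=0$ is
$$(s+2)(s+3)\cdots(s+p-2)=0 .$$
For $p=5$ this says $s=\pm2$, which is (d). For $p=7$ it forces $s\in\mathbb F_7$. That is impossible, because (11) requires $s^2=19$, a nonsquare modulo $7$.

Finally, the pair $(-1,0)$ in (4) has $n=p+1$ and $s=0$, so its $H$ vanishes by (11). The two depths thus never contribute together, and the total dimension is at most one. ∎

## 5. Proof of Theorem 2

At heights $0$ and $1$ every simple module is a Verma module, and at height $1$ we have $\Lambda\cap\mathbb F_p=\varnothing$. So parts (2) and (3) are read off from Theorem 1. The same is true of part (1) when $\lambda,\mu\notin\{0,-1\}$.

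Now let $\chi=0$ and $S=L(-1)=A_0/k$. It remains to treat pairs involving $k$ or $S$.

**Target $k$.** A cocycle with values in $k$ is a linear form on $\mathfrak n/[\mathfrak n,\mathfrak n]=ke_1\oplus ke_2$ such that $c(e_i)=0$ unless $\mu+i=0$. All coboundaries vanish. Hence
$$\operatorname{Ext}^1(Z(\mu),k)\cong\begin{cases}k&\text{if }\mu=-1,-2,\\0&\text{otherwise.}\end{cases} \tag{12}$$

**Target $S$.** As a $\mathfrak b$-module, $Z(-1)=A_0=k\oplus tA\cong k\oplus S$. By (2),
$$\operatorname{Ext}^1(Z(\mu),Z(-1))\cong\operatorname{Ext}^1(Z(\mu),k)\oplus\operatorname{Ext}^1(Z(\mu),S).$$
By Theorem 1, the left side is $k$ if $\mu\in\{0,-1,-2\}$ or $-1-\mu\in D$, and is zero otherwise. Subtracting (12) gives
$$\operatorname{Ext}^1(Z(\mu),S)\cong\begin{cases}k&\text{if }\mu=0\text{ or }-1-\mu\in D,\\0&\text{otherwise.}\end{cases} \tag{13}$$

**Source $k$ or $S$.** The coefficient of $t^{p-1}$ in $gh$ defines a perfect pairing $A_\nu\times A_{1-\nu}\to k$. It is invariant, because
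$$(f\partial\cdot g)h+g(f\partial\cdot h)=(fgh)'$$
and a derivative has no $t^{p-1}$ term. Thus $Z(\lambda)^*\cong Z(-1-\lambda)$. The modules $k$ and $S$ are self-dual, being the only simple modules of their dimensions. So for $M=k$ or $S$,
$$\operatorname{Ext}^1(M,Z(\lambda))\cong\operatorname{Ext}^1(Z(-1-\lambda),M).$$
Let $\lambda\notin\{0,-1\}$. By (12) and (13), this space is $k$ if $M=k$ and $\lambda=1$, or if $M=S$ and $\lambda\in D$. Otherwise it is zero.

**Both modules in $\{k,S\}$.** Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, we have $\operatorname{Ext}^1(k,k)=0$. The sequence $0\to k\to Z(-1)\to S\to0$ gives the exact sequence
$$\operatorname{Hom}(Z(-1),M)\to\operatorname{Hom}(k,M)\to\operatorname{Ext}^1(S,M)\to\operatorname{Ext}^1(Z(-1),M)\to\operatorname{Ext}^1(k,M).$$

For $M=S$, the second term is zero, and so is the fourth by (13). Hence $\operatorname{Ext}^1(S,S)=0$.

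For $M=k$, the first term is zero because $Z(-1)$ is generated by a vector of weight $-1$. The last term is also zero. The second term is $k$, and so is the fourth by (12). Hence $\operatorname{Ext}^1(S,k)$ has dimension $2$. By duality, so does $\operatorname{Ext}^1(k,S)$.

This gives exactly the list in part (1). ∎

**Remark on height one.** At height one, a pair satisfying (Q) exists exactly when $19$ is a nonsquare modulo $p>7$ and $\chi(e_0)^2=19$. Indeed, (Q) says that $s=2\lambda-5$ is a square root of $19$, and $\lambda\notin\mathbb F_p$ means $s\notin\mathbb F_p$. Then $s^p=-s$, so $\lambda^p-\lambda=s^p$. Thus $\lambda\in\Lambda$ if and only if $\chi(e_0)=s$. This first happens for $p=11$.

This extension is included in Rian's list [R, §2]. It does not appear in [BNW, §4.2], which assumes $\chi(e_0)=1$. Under that assumption Theorem 2(3) is exactly their statement, but the extra extension shows that the assumption loses generality.
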